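\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}{Question}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\width}{width}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lspan}{span}
\newcommand{\flt}{\mathrm{Flt}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The flatness constant of the standard simplex is asymptotically $2d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

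\begin{abstract}
We prove that every $d$-dimensional convex body of lattice width at least $(2+o(1))d$ contains a unimodular copy of the standard simplex. For centrally symmetric bodies, width $(1+o(1))d$ is enough. Both constants are optimal. So, to first order, the width that forces an affine lattice basis is the width that forces one lattice point. This removes the factor $2d$ from a theorem of Averkov, Hofscheier and Nill, up to $1+o(1)$. It also determines the order of several generalized flatness constants and of the largest width of a non-spanning lattice polytope.
\end{abstract}

\maketitle

\section{Summary}

How wide must a convex body in $\R^d$ be in order to contain an affine basis of $\Z^d$? Averkov, Hofscheier and Nill \cite{AHN} showed that lattice width $2d\,\flt(d)$ suffices, where $\flt(d)$ is the flatness constant. Even with the recent estimate $\flt(d)\le 2d$ of Wang and Xue \cite{WX}, this bound is quadratic in $d$. We obtain the following.

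\begin{enumerate}
\item The threshold is $(2+o(1))d$ for arbitrary convex bodies and $(1+o(1))d$ for centrally symmetric ones (Theorem~\ref{thm:main}).
\item Both generalized flatness constants of the $n$-th dilate of the standard simplex have order $nd$ (Corollary~\ref{cor:flt}).
\item The largest width of a non-spanning lattice polytope has order $d$ (Corollary~\ref{cor:span}).
\item A relative and equivariant form of subspace flatness holds (Theorem~\ref{thm:section}). This is our main tool.
\end{enumerate}

\subsection*{Organization of the paper}
The results and the earlier work are presented in Section~\ref{sec:results}. We prove Theorem~\ref{thm:section} in Section~\ref{sec:section}, collect three lemmas in Section~\ref{sec:lemmas}, and prove Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\section{The main results and their place in the geometry of numbers}\label{sec:results}

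\subsection{Unimodular simplices in wide convex bodies}

Convex bodies are compact and have interior points. The \emph{lattice width} $\width(K)$ of a convex body $K\subseteq\R^d$ is the least length of $u(K)$, where $u$ runs over the non-zero integral linear functionals. Let $\Delta_d=\conv(0,e_1,\dots,e_d)$. A \emph{unimodular copy} of a set is its image under a map $x\mapsto Ax+b$ with $A\in\mathrm{GL}(d,\Z)$ and $b\in\Z^d$. If any $b\in\R^d$ is allowed, we speak of an \emph{$\R$-unimodular copy}. A \emph{unimodular simplex} is a unimodular copy of $\Delta_d$. Following \cite{AHN}, let $\flt_d(X)$ be the supremum of the widths of convex bodies without a unimodular copy of $X$, and define $\flt_d^\R(X)$ likewise. Thus $\flt(d)=\flt_d(\{0\})$.

The main theorem of \cite{AHN} states that
\begin{equation}\label{eq:AHN}
\flt_d(\Delta_d)\le 2d\,\flt(d),\qquad \flt^\R_d(\Delta_d)\le d\,\flt(d).
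\end{equation}
For $d=2$ the exact values are $10/3$ and $2$ \cite{CHH}. After the advances \cite{RR,Biz,LRR}, Wang and Xue \cite{WX} proved $\flt(d)\le 2d$, while $\flt(d)\ge 2d-O(\sqrt d)$ by \cite{MSW}. Hence \eqref{eq:AHN} gives the bounds $4d^2$ and $2d^2$. We know of no bound of smaller order in the literature.

We need some more notation. A \emph{lattice subspace} $L$ is a linear subspace spanned by lattice vectors, and $X/L$ is the image of a set $X$ modulo $L$. Volumes in subspaces and quotients are normalized so that the induced lattice has covolume one. A set $C\subseteq L$ \emph{covers} $L$ if its translates by the lattice points of $L$ do. The \emph{covering radius} $\mu(K)$ is the least $\mu$ for which $\mu K$ covers $\R^d$. Put
\[
\nu(K)=\inf_{L}\bigl((\codim L)!\,\vol(K/L)\bigr)^{1/\codim L},
\]
where $L$ runs over the proper lattice subspaces, including $0$. This invariant is monotone and homogeneous, and $\nu(K/L)\ge\nu(K)$. Moreover,
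\begin{equation}\label{eq:nu}
\tfrac12\width(K)\le\nu(K)\le\width(K),\qquad\text{and }\nu(K)=\width(K)\text{ if $K$ is centrally symmetric.}
\end{equation}
The upper bound comes from hyperplanes $L$. The lower bounds follow by applying two known inequalities to every $K/L$. The first is Makai's inequality $d!\vol(K)\ge(d+1)(\width(K)/2)^d$, proved by Lian and Xue \cite{LX}; see also \cite[Section~1.3]{WX}. The second is $d!\vol(K)\ge\width(K)^d$ for symmetric $K$. It follows from Minkowski's first theorem and the symmetric Mahler inequality $\vol(K)\vol(K^\circ)\ge4^d/d!$ of \cite{Mahler}.

\begin{thm}\label{thm:main}
For every $\eps>0$ there is $d_0$ such that a convex body $K\subseteq\R^d$ with $d\ge d_0$ contains a unimodular simplex in each of the following cases:
\begin{enumerate}
\item $\width(K)\ge(2+\eps)d$;
\item $K$ has a centre of symmetry and $\width(K)\ge(1+\eps)d$;
\item $\nu(K)\ge(1+\eps)d$.
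\end{enumerate}
\end{thm}

By \eqref{eq:nu} it suffices to prove (3), which we do in Section~\ref{sec:main}.

\begin{rem}
None of the leading constants can be lowered, even if one asks for just one lattice point. For (1) this is the result of \cite{MSW}. For (2) and (3), take $\{x:\sum_i|x_i-\frac12|\le\rho\}$ with $\rho<d/2$. This body has width $2\rho$ and no lattice point.
\end{rem}

\subsection{Generalized flatness constants and non-spanning polytopes}

The next statement answers Question~6 of \cite{AHN}, and the part of Question~7 that concerns simplices.

\begin{cor}\label{cor:flt}
As $d\to\infty$ we have $\flt_d(\Delta_d)=(2+o(1))d=(1+o(1))\flt(d)$. Uniformly in the integer $n\ge1$,
\[
\tfrac12nd\le\flt_d^\R(n\Delta_d)\le\flt_d(n\Delta_d)\le(2+o(1))nd .
\]
\end{cor}
\begin{proof}
For the upper bounds apply Theorem~\ref{thm:main} to $K/n$. We also have $\flt_d(\Delta_d)\ge\flt(d)\ge2d-O(\sqrt d)$. For the remaining bound we may take $n=1$, by scaling. Consider the lattice $\Z^d+\Z(\frac12,\dots,\frac12)$ and the $\ell_1$-ball of radius $\rho<d/4$. Its width is at least $2\rho$, and every lattice vector that is a difference of two of its points lies in the proper sublattice $\Z^d$.
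\end{proof}

A lattice polytope is \emph{spanning} if its lattice points generate $\Z^d$ affinely. An empty lattice simplex of width greater than one is not spanning, and \cite{DKNS} constructs empty simplices of width asymptotic to $d/\operatorname{arcsinh}(1)\approx1.13d$. So the following immediate consequence of Theorem~\ref{thm:main} answers Question~3 of \cite{AHN} up to a factor smaller than two.

\begin{cor}\label{cor:span}
A non-spanning lattice polytope of dimension $d$ has width at most $(2+o(1))d$.
\end{cor}

We have not made $d_0$ explicit. For $\R$-unimodular copies we determine the order, but not the constant.

\begin{quest}
Does $\flt^\R_d(\Delta_d)/d$ converge, and if so, to which number in $[\frac12,2]$?
\end{quest}

\subsection{Sections that cover}

We will use two consequences of \cite[Theorem~1.2]{WX}. For every convex body $K\subseteq\R^d$,
\begin{equation}\label{eq:WX}
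\mu(K)\le\frac{d+1}{\nu(K)},\qquad \mu(K)\le O(\log 2d)\,\max_L\,\vol(K/L)^{-1/\codim L}.
\end{equation}
We also need a covering result for sections. Here \eqref{eq:WX} does not apply without loss, because the section with the largest projection depends on the projection. The next theorem chooses one section for us, and it respects symmetries.

\begin{thm}\label{thm:section}
Let $P\subseteq\R^N$ be an $N$-dimensional rational polytope, $L$ a lattice subspace, and $\Sigma\subseteq\mathrm{GL}(N,\Z)$ a finite group preserving $P$ and $L$. Then there are a $\Sigma$-invariant lattice subspace $E\subseteq L$ and a $\Sigma$-fixed point $c\in P$ such that:
\begin{enumerate}
\item $(N+1)\bigl((P-c)\cap E\bigr)$ covers $E$;
\item if $n=\dim L/E$ is positive, every fibre of $P/E\to P/L$ has volume at most $(e/n)^n$.
\end{enumerate}
\end{thm}

The method of minimizing an exponential functional of valuations, and then varying the minimizer along its centre, comes from the proof of Fujita's freeness conjecture \cite{Fujita}. Wang and Xue \cite{WX} adapted it to lattices. We combine it with a uniqueness argument modelled on \cite{XZ,BLXZ}, which makes the centre an invariant subtorus.

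\section{Proof of Theorem~\ref{thm:section}}\label{sec:section}

\subsection{The functional}
We may assume $L\ne0$. For an integer $h\ge0$ and $y\in\Z^N/L$, let $R_{h,y}$ be the complex span of the monomials $z^x$ with $x\in hP\cap\Z^N$ and $x\equiv y \pmod L$. We call it a \emph{piece} of degree $h$. The direct sum $R$ of all pieces is a finitely generated graded domain of dimension $N+1$. Fix a projection $\Z^N\to\Z^N\cap L$. It gives a homomorphism from $R$ to the coordinate ring of the torus $T=\Spec\CC[\Z^N\cap L]$, which identifies each piece with a $T$-stable space of functions.

Let $\mathcal V$ be the set of quasi-monomial valuations of $\CC(T)$, including the trivial one, whose centre on $T$ contains the identity $1$. Let $A(v)$ denote the log discrepancy. We recall two standard facts \cite{JM}.
\begin{itemize}
\item An effective $\R$-divisor $D$ is log canonical (lc) at $1$ if and only if $v(D)\le A(v)$ for all $v\in\mathcal V$. It suffices to test finitely many prime divisors on a log resolution.
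\item Each $v\in\mathcal V$ has a \emph{retraction} that is monomial on this resolution. The retraction has the same values on the components of $D$, its log discrepancy is at most $A(v)$, and its centre contains that of $v$.
\end{itemize}

Fix large integers $t$ and $h_1$, to be chosen later. A \emph{basis} $s=(s_j)$ is a union of bases of the pieces of degree at most $h_1$. Write $\deg_j$ for the degree of $s_j$, and let $s_0$ be the element of degree zero. Put
\[
\Phi(s,v)=A(v)+\log\sum_j e^{-(\deg_j+v(s_j))/t},\qquad \Phi(v)=\min_s\Phi(s,v).
\]
The minimum over $s$ is attained at the bases \emph{adapted} to the filtrations that $v$ induces on the pieces. For a probability vector $p=(p_j)$ put
\[
D_p=\frac1t\sum_jp_j\dv(s_j),\qquad H(p)=-\sum_jp_j\log p_j-\frac1t\sum_jp_j\deg_j .
\]
Let $p^v$ be the probability vector proportional to $e^{-(\deg_j+v(s_j))/t}$. Then
\begin{equation}\label{eq:gibbs}
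\Phi(s,v)=H(p)+\bigl(A(v)-v(D_p)\bigr)+\sum_jp_j\log(p_j/p_j^v).
\end{equation}
The last sum is non-negative and vanishes only for $p=p^v$. Let $\Psi(s)$ be the maximum of $H(p)$ over all $p$ for which $D_p$ is lc at $1$.

\begin{lem}\label{lem:dual}
For every basis $s$ we have $\min_{v\in\mathcal V}\Phi(s,v)=\Psi(s)$.
\end{lem}
\begin{proof}
By \eqref{eq:gibbs}, $\Phi(s,v)\ge\Psi(s)$. By retraction we may restrict $v$ to finitely many closed cones of monomial valuations. On these $\Phi(s,v)$ is continuous and at least $A(v)$, so its infimum is attained.

Let $p$ attain $\Psi(s)$. The constraints on $p$ are finitely many linear inequalities $\ord_S(D_p)\le A(\ord_S)$. They admit a solution with positive entries, and $-x\log x$ has infinite slope at $0$, so all $p_j$ are positive. Hence there are Lagrange multipliers $\alpha_S\ge0$, supported on the tight constraints, such that $p_j$ is proportional to $e^{-(\deg_j+\lambda_j)/t}$ with $\lambda_j=\sum_S\alpha_S\ord_S(s_j)$. Put $a=\sum_S\alpha_SA(\ord_S)=\frac1t\sum_jp_j\lambda_j$. Then
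\[
\Psi(s)=a+\log\sum_je^{-(\deg_j+\lambda_j)/t},
\]
and $\sum_jc_j\lambda_j\le a$ whenever $c_j\ge0$ and $\sum_jc_j\dv(s_j)$ is lc at $1$.

If all $\lambda_j$ vanish, the trivial valuation attains $\Psi(s)$. Otherwise take $r>0$, and let $\mathfrak a$ be the ideal generated by the $s_j^{k_j}$ with $\lambda_j>0$, where $k_j=\lceil r/\lambda_j\rceil$. The summation formula for multiplier ideals \cite[Corollary~2]{JowM} states that
\[
\mathcal J(\mathfrak a^\gamma)=\sum_{\gamma_j\ge0,\ \sum\gamma_j=\gamma}\mathcal J\Bigl(\sum_j\gamma_jk_j\dv(s_j)\Bigr).
\]
If the left side is trivial at $1$, then so is some summand, and hence $\gamma r\le a$. Thus the log canonical threshold of $\mathfrak a$ at $1$ is at most $a/r$. Rescaling a divisorial valuation that computes it, we get $v\in\mathcal V$ with $v(\mathfrak a)=r$ and $A(v)\le a$. Since $v(s_j)\ge r/k_j$, and $r/k_j\to\lambda_j$ as $r\to\infty$, the infimum is at most $\Psi(s)$.
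\end{proof}

\begin{lem}\label{lem:min}
The function $\Phi$ has a minimizer in $\mathcal V$. If $v$ is a minimizer and $s$ is adapted to $v$, then $D=D_{p^v}$ is lc at $1$ and $v(D)=A(v)$. All minimizers induce the same filtrations on the pieces of degree at most $h_1$.
\end{lem}
\begin{proof}
The number $\Psi(s)$ is the supremum of $H(p)$ over the rational $p$ for which $D_p$ is klt at $1$. For fixed $p$ this is a Zariski open condition on $s$ \cite[Section~9.5.D]{Laz}. So the sublevel sets of $\Psi$ are Zariski closed, and $\Psi$ attains its infimum by Noetherianity. By Lemma~\ref{lem:dual}, so does $\Phi$.

If $v$ is a minimizer and $s$ is adapted, then $\Phi(s,v)=\Psi(s)$. Insert a vector $p$ attaining $\Psi(s)$ into \eqref{eq:gibbs}. This gives $p=p^v$ and $v(D_p)=A(v)$. If $w$ is another minimizer, choose $s$ adapted to both; any two filtrations have such a basis. Then $p^v=p=p^w$. As $v(s_0)=w(s_0)=0$, we get $v(s_j)=w(s_j)$ for all $j$.
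\end{proof}

\subsection{The subspace}
Let $Z\subseteq T$ be the group generated by the centres of all minimizers. These centres are irreducible and contain $1$, so $Z$ is a subtorus. The group $\Sigma$ acts on $T$ and permutes the pieces up to multiplication by characters. Hence it preserves $\Phi$, the common filtration, and $Z$. Let $E\subseteq L$ be spanned by the characters that are trivial on $Z$. Then $E$ is $\Sigma$-invariant and $n=\dim L/E=\dim Z$. Write $T=Z\times T'$ with $T'=\Spec\CC[\Z^N\cap E]$.

If $z$ lies in the centre of a minimizer, then translating this minimizer by $z^{-1}$ gives another one. So the common filtration is $Z$-invariant, and there is an adapted basis of $Z$-eigenvectors
\[
s_j=z^{x_j}f_j,\qquad x_j\in\Z^N,\quad f_j\in\CC[T'].
\]
Take a log resolution $X'\to T'$ of $\prod_jf_j$, and retract any minimizer with respect to $Z\times X'$. We obtain a minimizer $v$ that is monomial, with positive weights $\alpha$, along a stratum $Z\times Y$. Its centre lies in $Z$ by the definition of $Z$, so $Y$ maps to $1\in T'$. We fix this $v$.

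\subsection{The covering property}
Put $p=p^v$, and let $Q=\frac1t\sum_jp_j\operatorname{Newt}(f_j)\subseteq E$ be the weighted sum of the Newton polytopes. We claim that $Q$ covers $E$.

Assume $l=\dim E>0$, choose coordinates $T'=(\CC^*)^l$, and let $u\in E$. For $0<\eta'\ll\eta$ consider the strictly plurisubharmonic function
\[
\varphi=2\langle u,\log|z|\rangle+\frac{1-\eta'}t\sum_jp_j\log|f_j|^2+\eta\log\sum_i|z_i-1|^2+\eta\log\Bigl(1+\sum_i|z_i|^2\Bigr).
\]
By Lemma~\ref{lem:min}, the divisor $\frac1t\sum_jp_j\dv(f_j)$ is lc near $1$. So $e^{-\varphi}$ is locally integrable on a punctured neighbourhood of $1$. The same lemma shows that the value of this divisor equals the log discrepancy for the valuation that $v$ induces on $T'$, whose centre is the point $1$. Since $\eta'\ll\eta$, the function $e^{-\varphi}$ is not integrable at $1$.

Let $\chi$ be a cut-off function with small support that equals one near $1$. H\"ormander's $L^2$ theorem on the Stein manifold $T'$ \cite[Chapter~5]{Dem} gives a solution of $\bar\partial g=\bar\partial\chi$ with $\int|g|^2e^{-\varphi}<\infty$, the integral being taken for Haar measure. Near $1$ the function $g$ is holomorphic, so $g(1)=0$. Therefore $\chi-g$ is a non-zero holomorphic function on $T'$. Let $\sigma$ be the support function of $Q_\eta=u+(1-\eta')Q+2\eta\Delta_l$. We have $\varphi\le2\sigma(\log|z|)+O(1)$, so $\int|\chi-g|^2e^{-2\sigma(\log|z|)}<\infty$. By orthogonality, every exponent $x$ in the Laurent series of $\chi-g$ satisfies $\int_{\R^l}e^{2\langle x,\xi\rangle-2\sigma(\xi)}d\xi<\infty$, and hence $x\in Q_\eta$. Letting $\eta\to0$, we find a lattice point in $u+Q$. This proves the claim.

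Put $\bar h=\frac1t\sum_jp_j\deg_j$ and $\bar x=\frac1t\sum_jp_jx_j$. Then $\bar x+Q\subseteq\bar hP$. The class of $\bar x$ modulo $E$ depends only on the common filtration, so it is $\Sigma$-fixed. By averaging, $\bar hP\cap(\bar x+E)$ contains a $\Sigma$-fixed point $\bar hc$. Thus
\begin{equation}\label{eq:cover}
\bar h\bigl((P-c)\cap E\bigr)\ \text{ covers }E.
\end{equation}

Next we bound $\bar h$. By Noether normalization, $R$ is a finite module over a polynomial ring in $N+1$ variables of a common degree $a$. Let $b$ bound the degrees of its generators. For $\lambda\ge0$, let $I_\lambda$ be the ideal spanned by the pieces of degree greater than $h_1$ and by the elements of pieces on which $v>\lambda$. Since $e^{-v(s_j)/t}=\frac1t\int_{v(s_j)}^\infty e^{-\lambda/t}d\lambda$, the law of $\deg_j$ under $p$ is a mixture of the laws with weights $e^{-h/t}\dim(R/I_\lambda)_h$. The Hilbert function of $R/I_\lambda$ is a sum of Hilbert functions of monomial quotients of the polynomial ring, shifted by at most $b$. In such a quotient the exponents are distributed as independent geometric variables conditioned on a downward closed set. Each of them has mean at most $1/(e^{a/t}-1)\le t/a$, even given the others. Hence
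\begin{equation}\label{eq:degree}
\bar h\le N+1+b/t .
\end{equation}

\subsection{Variation along the centre}
Suppose $n\ge1$. Let $z_1,\dots,z_n$ be a basis of the characters of $Z$. At a general point of $\{1\}\times Y$ choose local coordinates in three groups: the coordinates defining $Y$, then $z_1-1,\dots,z_n-1$, then coordinates along $Y$. Write exponents accordingly as $(\beta',\beta,\beta'')$. Order them first by $\langle\alpha,\beta'\rangle$, then by $|\beta|=\sum_i\beta_i$, then by total degree, and then lexicographically. The \emph{leading exponent} of a function is the least exponent in its power series. It is additive under products.

Now let $s$ be a basis with distinct leading exponents within each piece. It is adapted to $v$. Put $p=p^v$ for this basis, and let $\beta_j$ be the middle part of the leading exponent of $s_j$. Giving each $z_i-1$ a small weight $\tau>0$ turns $v$ into a valuation $v_\tau\in\mathcal V$ with
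\[
A(v_\tau)=A(v)+n\tau,\qquad v_\tau(s_j)=v(s_j)+\tau|\beta_j| .
\]
Since $\Phi(s,v_\tau)\ge\Phi(s,v)$, differentiation at $\tau=0$ gives
\begin{equation}\label{eq:mean}
\sum_jp_j|\beta_j|\le nt .
\end{equation}

Fix $h_0$ such that $h_0P$ contains a lattice translate of an affine basis of $\Z^N\cap L$. The corresponding piece generates the $1$-jets of $Z$ at $1$. So its leading exponents include $(0,\beta,0)$ for $\beta=0,e_1,\dots,e_n$. Take any non-zero piece $R_{M,y}$, and let $B$ be the set of $\beta$ for which $(0,\beta,0)$ is one of its leading exponents. Then $|B|$ is the dimension of $R_{M,y}|_Z$. This is the number of classes modulo $E$ among the lattice points of $MP$ over $y$. Put $M'=M+Nh_0$. Taking products, we see that for each $\gamma\in B+\{0,1\}^n$ some element of a piece of degree $M'$ has leading exponent $(0,\gamma,0)$.

Let $\rho(\beta)$ be the sum of the $p_j$ with $\beta_j=\beta$. Let $\rho_0(\beta)$ be the part of this sum with $\deg_j\le h_1-M'$. Multiplication by the elements just found acts injectively on pieces and on leading exponents, and it does not change $v$. Therefore
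\[
\rho(\beta+\gamma)\ge e^{-M'/t}\rho_0(\beta)\qquad(\gamma\in B+\{0,1\}^n).
\]
The total mass of $\rho_0$ is $1-\eta$, where $\eta\le\sum_{h>h_1-M'}e^{-h/t}\dim R_h$. For $0<\xi<\max\rho_0$ put $\Omega_\xi=\{\rho_0>\xi\}$. Integrating over this range of $\xi$, we have
\[
\int|\Omega_\xi|\,d\xi=1-\eta,\qquad\int|\Omega_\xi+B+\{0,1\}^n|\,d\xi\le e^{M'/t}.
\]
The Brunn--Minkowski inequality for $\Omega_\xi+[0,1]^n$ and $B+[0,1]^n$ bounds the second integrand from below by $|\Omega_\xi|+n|B|^{1/n}|\Omega_\xi|^{1-1/n}$. Hence
\[
n|B|^{1/n}\int|\Omega_\xi|^{1-1/n}d\xi\le e^{M'/t}-1+\eta .
\]
Among subsets of the positive orthant of volume $V$, a multiple of $\Delta_n$ minimizes the integral of the coordinate sum. The minimum is $\frac n{n+1}(n!)^{1/n}V^{1+1/n}\ge\frac neV^{1+1/n}$. We apply this to $\Omega_\xi+[0,1]^n$ and use \eqref{eq:mean} to get
\[
\frac ne\int|\Omega_\xi|^{1+1/n}d\xi\le\sum_\beta\rho_0(\beta)\Bigl(|\beta|+\frac n2\Bigr)\le n\Bigl(t+\frac12\Bigr).
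\]
By the Cauchy--Schwarz inequality,
\[
(1-\eta)^2|B|^{1/n}\le\frac en\Bigl(t+\frac12\Bigr)\bigl(e^{M'/t}-1+\eta\bigr).
\]

\subsection{Passing to the limit}
Given $M$, choose first $t$ and then $h_1$ large. We obtain $E=E_M$ and $c=c_M$ such that, by \eqref{eq:degree}, statement \eqref{eq:cover} holds with $\bar h\le N+1+1/M$. Moreover, if $n\ge1$, then every piece of degree $M$ satisfies
\begin{equation}\label{eq:count}
|B|^{1/n}\le\frac en(M+Nh_0+1).
\end{equation}

Only finitely many subspaces $E_M$ occur. To see this we count cosets, as in \cite[Proposition~2.2]{WX}. Fix a basis of $\Z^N\cap L$. For some constant $\gamma>0$ and all large $M$, the polytope $MP$ contains a lattice translate of the box $\{0,\dots,\lfloor\gamma M\rfloor\}^{\dim L}$. Suppose that the images of $n$ basis vectors generate a subgroup of finite index at least $I$ in $(\Z^N\cap L)/E$. Sums of fewer than $I$ basis vectors reach at least $I$ of its cosets, so some piece has $|B|\ge I(\gamma M-I)^n$. For a large constant $I$ and all large $M$ this contradicts \eqref{eq:count}. Hence the Pl\"ucker coordinates of $E_M$ are bounded.

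Let $M$ run through a sequence of factorials along which $E_M=E$ is constant and $c_M$ converges. Then (1) follows by compactness. For a fibre of $P/E$ over a rational interior point of $P/L$, the corresponding quotients $|B|/M^n$ tend to its volume. So \eqref{eq:count} gives (2) for these fibres. The $n$-th root of the fibre volume is concave, so (2) holds for all fibres. \qed

\section{Three lemmas on lattice points}\label{sec:lemmas}

The first lemma is standard.

\begin{lem}\label{lem:zono}
Let $v_1,\dots,v_l\in\R^d$ and $W_i=\lspan(v_1,\dots,v_i)$, and suppose that $v_i\in\Z^d+W_{i-1}$ for all $i$. Then $\Pi_i=\sum_{j\le i}[0,v_j]$ covers $W_i$. If $W_i\ne W_{i-1}$, then $\Pi_i$ contains a vector that extends any basis of $\Z^d\cap W_{i-1}$ to a basis of $\Z^d\cap W_i$.
\end{lem}
\begin{proof}
Use induction on $i$. If $W_i\ne W_{i-1}$, the image of $[0,v_i]$ covers $W_i/W_{i-1}$ and contains a generator of its lattice. Now round with $\Pi_{i-1}$.
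\end{proof}

Note also that if $C$ covers $L$, then $2C$ meets every class of the lattice of $L$ modulo $2$. So the lattice points of $2C$ span $L$.

The second lemma passes from affine bases to linear bases. Put $\omega(k)=\max_{1\le j\le k}\flt_j(\Delta_j)$, so that $\omega(k)\ge2$.

\begin{lem}\label{lem:linear}
A convex body $Q\subseteq\R^k$ with $0\in Q$ and $\width(Q)\ge256\,\omega(k)$ contains a basis of $\Z^k$.
\end{lem}
\begin{proof}
The case $k=1$ is clear, so let $k\ge2$ and $w=\width(Q)\ge512$. Equip the dual lattice with the width norm of $Q$. Passing to the quotient by a shortest vector reduces the minimum of a normed lattice by at most a factor $2$, by the triangle inequality. Doing this twice, we find a lattice subspace $L$ of codimension two such that every non-zero integral functional on $L$ has width at least $w/4$ on some fibre of $Q\to Q'=Q/L$.

Let $g$ be the centroid of $Q'$. The fibre over $g$ contains a translate of one third of every fibre. So every fibre over $(g+Q')/2$ contains a translate of one sixth of every fibre. If $k>2$, it therefore has width at least $w/24>\omega(k)$. Hence the fibre over any lattice point of $(g+Q')/2$ contains an affine basis of its affine lattice. It remains to find a basis $y,y'$ of $\Z^2$ in $(g+Q')/2$. Indeed, an affine basis over $y$ and one lattice point over $y'$ then form a basis of $\Z^k$.

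Since $\mu(Q')\le4/w\le1/128$, the set $g/2+Q'/4\subseteq Q'$ contains a point $a\in(16,0)+32\Z^2$. The primitive vector $p$ on the ray through $a$ lies in $Q'/16$. The image of $(2/w)Q'$ modulo $\R p$ contains $0$ and has length at least $2$. So there is a basis $p,p'$ of $\Z^2$ with $p'\in(2/w)Q'+[0,p]$. Take $y=a+p'$ and $y'=a+p'+p$.
\end{proof}

The third lemma will produce primitive vectors. The covering of a dilate in its proof is in the spirit of Bukh \cite{Bukh}.

\begin{lem}\label{lem:spread}
There is an absolute constant $c_0>0$ with the following property. Let $\Gamma$ be a lattice, let $C$ be a convex set covering its span, and let $H\ge2$. Then there is a random point $X\in3C\cap\Gamma$ such that
\[
\Pr(X\in\Gamma')\le2^{1-c_0r}
\]
for every subgroup $\Gamma'$ with $\Gamma/\Gamma'\cong(\Z/p)^r$, where $p\le H$ is prime.
\end{lem}
\begin{proof}
Let $q$ be the product of the primes up to $H$. Choose a representative $\sigma(u)\in qC\cap\Gamma$ of each $u\in\Gamma/q\Gamma$. For independent uniform $u,u'$ put
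\[
X=\bigl(\sigma(u)+\sigma(u')+\sigma(-u-u')\bigr)/q .
\]
Suppose $\Pr(X\in\Gamma')=\vartheta>0$, and let $A$ be the image of $\sigma$ in $\Gamma/q\Gamma'$. At least $\vartheta|A|^2$ pairs in $A$ have their sum in $-A$. So $A$ has additive energy at least $\vartheta^2|A|^3$. We apply the Balog--Szemer\'edi--Gowers theorem, the Pl\"unnecke--Ruzsa inequalities and Ruzsa's covering lemma \cite[Chapters~2 and~6]{TV}. They give a number $\kappa=(2/\vartheta)^{O(1)}$, a subset $A'\subseteq A$ and a set $Y$ such that $S=A'-A'$ satisfies
\[
|A'|\ge|A|/\kappa,\qquad|S+A'|\le\kappa|A'|,\qquad S+S\subseteq S+Y,\qquad|Y|\le\kappa .
\]

Put $U=q\Gamma/q\Gamma'\cong(\Z/p)^r$, and write $a\cdot S=\{ax:x\in S\}$. The elements of $A'$ are distinct modulo $U$. So each coset of $U$ contains at most $|S+A'|/|A'|\le\kappa$ points of $S$. If $a\cdot S$ is covered by $b$ translates of $S$, then $2a\cdot S$ and $(a+1)\cdot S$ are covered by $\kappa b$ translates. The binary expansion of $p$ therefore gives
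\[
|(p\cdot S)\cap U|\le\kappa^{1+2\log_2p}.
\]
On the other hand, the image of $A'$ in $\Gamma/q\Gamma$ has density at least $1/\kappa$ in some coset of $(q/p)\Gamma/q\Gamma$. Subtracting one element of this coset, we find elements $(q/p)x\in S$ with $x$ running through at least a fraction $1/\kappa$ of $\Gamma/p\Gamma$. Their $p$-fold multiples give at least $p^r/\kappa$ points of $U$. Hence $p^r\le\kappa^{4\log_2p}$, that is, $2^r\le\kappa^4$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The theorem will follow by induction on the dimension from the next statement.

\begin{prop}\label{prop:step}
For every rational $\eps\in(0,1)$ there is $C_\eps$ such that the following holds for all large $d$. Let $K\subseteq\R^d$ be a rational polytope with
\[
\nu(K)\ge\max\bigl\{(1+\eps)d,\ C_\eps\,\omega(d^{0.91})\bigr\},\qquad d^{-6}(K-K)\cap\Z^d=\{0\}.
\]
Then $K$ contains a unimodular simplex.
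\end{prop}

Here is the plan. We choose a lattice subspace $L_1$ of codimension about $d^{0.9}$. In a few sections of $K$ parallel to $L_1$ we find all but at most $d^{0.8}$ vectors of a basis of its lattice. We then obtain each missing vector as an integer combination of further points of $K$. These points also supply basis vectors modulo $L_1$, so that only $d$ points are used in total.

In what follows $d$ is large, and implied constants depend only on $\eps$. Put
\[
\Lambda=\Z^d,\qquad\theta=\frac{1+\eps/2}{1+\eps},\qquad\delta=\frac{1-\theta}3,\qquad C_\eps=\frac{1024}\delta,\qquad m=\lceil d^{0.02}\rceil .
\]
By \eqref{eq:WX}, $K$ contains a lattice point, which we take as the origin. We will find a basis of $\Lambda$ in $K$.

By John's theorem there is a Euclidean norm whose unit ball $B$ satisfies $B\subseteq K-K\subseteq\sqrt d\,B$. Non-zero lattice vectors have length at least $d^{-6}$. By Minkowski's theorem every sublattice has determinant at least $d^{-O(d)}$, and so $\vol(K)\le d^{O(d)}$. By the transference inequality $\lambda_1(\Lambda)\lambda_d(\Lambda^*)\le d$ of \cite{Ban}, the dual lattice has $d$ independent vectors of length at most $d^7$. Hence for every $\kappa$ there is a lattice subspace $L$ of codimension $\kappa$ with $\vol(K/L)\le d^{O(\kappa)}$.

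\subsection{Rounding with a prescribed sum}

\begin{lem}\label{lem:F}
Let $L$ be a proper lattice subspace with $\codim L\le d^{0.98}$ and $\log\vol(K/L)\le d^{0.98}$. There are a lattice subspace $L_0\subseteq L$ with $\codim L_0\le d^{0.99}/2$ and a convex set $F$ with $0\in F\subseteq L_0$ such that:
\begin{enumerate}
\item a translate of $F$ lies in $\theta K$;
\item if $p_1,\dots,p_m\in\Lambda+L_0$ and $\sum_ip_i\in\Lambda$, then there are lattice points $x_i\in p_i+F$ with $\sum_ix_i=\sum_ip_i$.
\end{enumerate}
In particular, $F$ covers $L_0$.
\end{lem}
\begin{proof}
Put $K'=\theta K/(d+2)$, so that $\nu(K')\ge1+\eps/4$. Let $N=m(d+1)$ and
\begin{align*}
P&=\Bigl\{(x_i,h_i)_{i=1}^m\in\R^N:\ h_i\ge0,\ x_i\in h_iK',\ \textstyle\sum_ih_i\le1\Bigr\},\\
\widehat L&=\Bigl\{(x_i,0)_{i=1}^m:\ x_i\in L,\ \textstyle\sum_ix_i=0\Bigr\}.
\end{align*}
Apply Theorem~\ref{thm:section} to $P$, $\widehat L$ and the symmetric group permuting the $m$ factors. The space $\widehat L$ is the tensor product of $L$ with the standard representation, which is absolutely irreducible. So $E=\widehat{L_0}$ for a lattice subspace $L_0\subseteq L$. The fixed point $c$ has $m$ equal components $(c_1,h)$, with $h\le1/m$. Put
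\[
F=(N+1)\bigl((hK'-c_1)\cap L_0\bigr).
\]
Since $(N+1)h\le d+2$, we have (1). For (2), write $p_i=\lambda_i-u_i$ with $\lambda_i\in\Lambda$ and $u_i\in L_0$. As $\sum_iu_i\in\Lambda\cap L_0$, we may arrange that $\sum_iu_i=0$. Theorem~\ref{thm:section}(1) gives $f_i\in F\cap(u_i+\Lambda)$ with $\sum_if_i=0$. Take $x_i=p_i+f_i$.

It remains to bound $\kappa_0=\codim L_0$. Put $\kappa=\codim L$ and $n=(m-1)(\kappa_0-\kappa)$, and assume $n>0$. The $h_i$, the classes of $x_1,\dots,x_{m-1}$ modulo $L_0$, and $\sum_ix_i$ are lattice coordinates on $\R^N/E$. This space has dimension $n'=m+(m-1)\kappa_0+d$. Dirichlet's integral over the $h_i$ gives
\[
\vol(P/E)\ge\frac{\bigl(\kappa_0!\vol(K'/L_0)\bigr)^{m-1}\,d!\vol(K')}{n'!}\ge\frac{(1+\eps/4)^{(m-1)\kappa_0}}{n'!}.
\]
The analogous coordinates modulo $\widehat L$ show that $\vol(P/\widehat L)\le\vol(K/L)^{m-1}\vol(K)$. By Theorem~\ref{thm:section}(2) and Stirling's formula, $\vol(P/E)\le\frac{eN}{n!}\vol(P/\widehat L)$. Since $n'!/n!\le N^{n'-n}$, we obtain
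\[
(1+\eps/4)^{(m-1)\kappa_0}\le eN^{1+m+(m-1)\kappa+d}\vol(K/L)^{m-1}\vol(K).
\]
Thus $\kappa_0=O(d^{0.98}\log d)$.
\end{proof}

The directions in $L/L_0$ can be covered at negligible cost if we work inside a well-chosen subspace.

\begin{lem}\label{lem:G}
There is a lattice subspace $L_1$ of codimension $k$, with $d^{0.9}\le k=O(d^{0.9}\log d)$ and $\log\vol(K/L_1)\le d^{0.91}$, such that the following holds for every lattice subspace $L_0\subseteq L_1$ with $\codim L_0\le d^{0.99}/2$.
\begin{enumerate}
\item Some fibre of $K/L_0\to K/L_1$ has volume at least $d^{\,0.01\dim(L_1/L_0)}$.
\item There is a convex set $G$ with $0\in G\subseteq L_1$ such that $G/L_0$ covers $L_1/L_0$, a translate of $G$ lies in $d^{-0.005}K$, and $(K-K)\cap L_1\subseteq d^2(G-G)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $L_1$ minimize $d^{-0.01\kappa}\vol(K/L)$ among the lattice subspaces $L$ whose codimension $\kappa$ lies in $[d^{0.9},d^{0.99}/2]$. In this range the quantity is at least $2^\kappa$, because $\vol(K/L)\ge(d/\kappa)^\kappa$. Its minimum is at most $d^{O(d^{0.9})}$. This gives the bounds on $k$ and $\vol(K/L_1)$. Minimality and Fubini's theorem give (1).

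For (2) we proceed in stages, starting with $L'=L_0$. Suppose $j=\dim L_1/L'>0$. By (1) there is a fibre $K_y$ of $K\to K/L_1$ such that $C=d^{-0.01}K_y/L'$ has volume at least one. For a lattice subspace $U\subseteq L_1/L'$, let $V(U)$ be the largest volume of a section of $C$ parallel to $U$, with $V(0)=1$. Choose $U$, of dimension $i$ say, that maximizes $i!\,(3/j)^iV(U)$. Since $j!\,(3/j)^j>1$, we have $i\ge1$. Let $S$ be a largest section parallel to $U$. For a lattice subspace $U'\subseteq U$ of dimension $i-\kappa$,
\[
\vol(S/U')\ge V(U)/V(U')\ge(j/3i)^\kappa .
\]
By \eqref{eq:WX}, $S$ has covering radius $O(\frac ij\log d)$. So the image of a translate of $O(\frac ijd^{-0.01}\log d)K_y$ contains a set covering $U$. Replace $L'$ by the preimage of $U$ and repeat until $L'=L_1$.

The ratios $i/j$ sum to at most $1+\log d$. Let $G$ be the Minkowski sum of the scaled fibres from all stages and of $K_g/d$, translated so as to contain $0$. Here $K_g$ is the fibre over the centroid of $K/L_1$. The first two properties of $G$ follow. The third holds because $K_g$ contains a translate of $\frac1{k+1}$ times every fibre.
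\end{proof}

Fix $L_1$. Put $\Lambda_1=\Lambda\cap L_1$, let $\pi$ be the projection modulo $L_1$, and put $Q=\pi K$. Given $L\subseteq L_1$ as in Lemma~\ref{lem:F}, the two lemmas provide $L_0$, $F$ and $G$. For a suitable point $p^*$ we have
\begin{equation}\label{eq:slice}
p^*+(1+3/m)F+5G\subseteq(\theta+\delta)K .
\end{equation}
We call this set a \emph{slice} for $L$.

\subsection{Placing the slices}
We do not control the position $\pi p^*$ of a slice. The next lemma shows that a small correction is enough.

\begin{lem}\label{lem:place}
Suppose that points $y_1^*,\dots,y_l^*\in(\theta+\delta)Q$, with $l\le d^{0.04}$, are revealed one at a time. One can choose each lattice point $y_i\in y_i^*+\delta Q$ as soon as $y_i^*$ is revealed, in such a way that $y_1,\dots,y_l$ extend to a basis of $\pi\Lambda$ by vectors in $\frac\delta3Q$.
\end{lem}
\begin{proof}
Put $q=\lceil d^{0.05}\rceil$ and $\mu=\mu(Q)$. By \eqref{eq:WX}, $\mu=O(d^{-0.1}\log d)$. At step $i$ choose a lattice vector $v_i$ with $qv_i\in y_i^*+q\mu Q\subseteq Q$. Then choose a lattice vector $v_i'\in2\mu Q$ outside the span of $v_1,v_1',\dots,v_{i-1}',v_i$. This is possible because $2l<k$. The zonotope $\Pi$ of all these vectors lies in $l(1/q+2\mu)Q$, and $l(1/q+2\mu)=o(1)$.

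By Lemma~\ref{lem:zono} we can build, step by step, a basis in $\Pi$ of the lattice in the span of these vectors. Let $b_i$ be the basis vector contributed by $v_i'$, and put $y_i=qv_i+b_i$. Then $y_i\in y_i^*+\delta Q$. Replacing every $b_i$ by $y_i$ is a unipotent change of basis.

Let $W$ be the final span. The body $\frac\delta4Q/W$ contains $0$ and has width at least $\frac\delta4\nu(K)\ge256\,\omega(k)$. By Lemma~\ref{lem:linear} it contains a lattice basis. This basis lifts to lattice vectors in $\frac\delta4Q+\Pi\subseteq\frac\delta3Q$.
\end{proof}

Whenever we construct a slice, we feed $y_i^*=\pi p^*$ to Lemma~\ref{lem:place} and translate \eqref{eq:slice} by a vector in $\delta K$. This gives a \emph{placed slice}
\begin{equation}\label{eq:placed}
p+(1+3/m)F+5G\subseteq(\theta+2\delta)K,\qquad\pi p=y_i .
\end{equation}

\subsection{Most of a basis}\label{sec:most}
We build a primitive sublattice $V\subseteq\Lambda_1$ with a basis in $K-K$, starting from $V=0$. Suppose that its corank $r$ in $\Lambda_1$ exceeds $d^{0.8}$, and put $g=4\lceil rd^{-0.03}\rceil$. We show that one placed slice raises the rank of $V$ by $g/2$.

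The integral functionals on $\Lambda_1$ that vanish on $V$ form a lattice of rank $r$ and determinant $\det V/\det\Lambda_1\le d^{O(d)}$. By Lemma~\ref{lem:G}(1), applied to hyperplanes of $L_1$, its non-zero vectors have length at least $d^{-1/2}$. As $g\le r/2$, Minkowski's second theorem bounds its $g$-th successive minimum by $d^{O(d/r)}$. Lemma~\ref{lem:zono} now gives a surjection $\psi\colon\Lambda_1\to\Z^g$ that vanishes on $V$ and whose coordinates are bounded on $(K-K)\cap L_1$ by a number $H_0=d^{O(d/r)}$.

Let $L\subseteq L_1$ be the real kernel of $\psi$. Then $\codim L=k+g\le d^{0.98}$, and
\[
\log\vol(K/L)\le d^{0.91}+g\log H_0\le d^{0.98}.
\]
So we can take a placed slice \eqref{eq:placed} for $L$. Choose a lattice point $x_0\in p+F+G$, the \emph{base point} of the slice. Apply Lemma~\ref{lem:spread} to the lattice $\Lambda_1/L_0$, to the image of $\frac13(p-x_0)+G$, and to $H=(gH_0)^3$. Since $F$ covers $L_0$, the resulting random point is the class of $X-x_0$ for a random lattice point $X\in p+F+3G$. Note that $\psi$ factors through $\Lambda_1/L_0$.

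We choose $x_1,\dots,x_{g/2}$ among the values of $X$ so that the vectors $\psi(x_j-x_0)$ form part of a basis of $\Z^g$. Suppose that fewer than $g/2$ have been chosen, and let $V'\subseteq\Z^g$ be the lattice generated so far. If $X$ is not an admissible next choice, then
\[
\psi(X-x_0)\in V'+\ell\Z^g\qquad\text{for some prime }\ell .
\]
By Siegel's lemma, every set of at least $3g/4$ coordinates supports a non-zero integral functional that vanishes on $V'$ and has entries at most $(gH_0)^2$ in absolute value. Discarding one coordinate of the support each time, we obtain $g/4$ independent functionals of this kind. Their values at $\psi(X-x_0)$ are divisible by $\ell$ and at most $H$ in absolute value. So if $\ell>H$, then $\psi(X-x_0)$ lies in their common kernel $V''\subseteq\Z^g$, and hence in $V''+2\Z^g$. By Lemma~\ref{lem:spread}, the probability that $X$ is not admissible is at most
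\[
(H+1)\,2^{1-c_0g/4}.
\]
This is less than one, because $\log H=O(d^{0.2}\log d)$ and $g\ge d^{0.77}$.

Adjoining the vectors $x_j-x_0\in K-K$ to $V$ gives a primitive sublattice of corank $r-g/2$. After at most $d^{0.03}\log d$ such rounds we reach corank $r\le d^{0.8}$. Up to now we have selected one base point in each slice and $d-k-r$ further points of $K$. The group they generate contains $V$.

\subsection{Completing the basis}
Take a last placed slice \eqref{eq:placed}, for $L=L_1$, and let $l$ be the total number of slices. From now on $p$, $L_0$, $F$ and $G$ refer to this slice. Put $D=F+G$ and $J=\frac\delta3K$. Then $D$ covers $L_1$, and
\begin{equation}\label{eq:room}
p+(1+3/m)F+5G+3J\subseteq K .
\end{equation}
Select a lattice point in $p+D$ as the last base point. It lies over $y_l$. By Lemma~\ref{lem:place}, the vectors $y_1,\dots,y_l$ extend to a basis of $\pi\Lambda$ by $k-l$ \emph{spare vectors} in $\pi J$. For each spare vector $f$ fix a real lift $\tilde f\in J$. Below, each spare vector is used only once.

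\emph{Reduction to short vectors.}
The lattice points of $2D\subseteq2(K-K)$ span $L_1$. So by Lemma~\ref{lem:zono} a basis of $V$ extends to a basis of $\Lambda_1$ by $r$ vectors in $2d(K-K)$. Let $w$ be one of them, and put $b=\lceil\log_2(2d^3)\rceil$. Then $2^{-b}w\in G-G$. Take $b$ spare vectors $f_1,\dots,f_b$ and lattice points
\[
w_0=w,\qquad w_i\in2^{-i}w+\tilde f_i+D\quad(1\le i\le b).
\]
Call the $b+1$ vectors $w_0-2w_1,\dots,w_{b-1}-2w_b,\,w_b$ \emph{targets}. They generate the same group as $w_0,\dots,w_b$. This group contains $w$, and its projection contains $f_1,\dots,f_b$.

Do this for all $r$ vectors $w$, and let $\Gamma_0$ be the group generated by the $rb$ spare vectors used. Every target has the form
\[
z=(\alpha+\beta)-(\alpha'+\beta'),\qquad\alpha,\alpha'\in2J+2G,\quad\beta,\beta'\in2F,\quad\pi\alpha,\pi\alpha'\in\Gamma_0 .
\]
Here $\alpha-\alpha'\in\Lambda+L_0$ and $\alpha'\in\Lambda+L_1$. After adding a common element of $G$, we may therefore assume that $\alpha$ and $\alpha'$ lie in $(2J+3G)\cap(\Lambda+L_0)$.

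\emph{Realizing a target.}
For each target $z$ take $2m-1$ new spare vectors $f_1,\dots,f_{2m-1}$. Choose points $a_j\in\tilde f_j+G$ and $p_0\in p+G$ that lie in $\Lambda+L_0$. Put $a_0=\alpha$ and $a_{2m}=\alpha'$. For $0\le j\le2m-1$ and a point $\gamma\in F$, define
\[
q_j=p_0+a_j+a_{j+1}+
\begin{cases}(\beta+\gamma)/m&\text{if $j$ is even,}\\(\beta'+\gamma)/m&\text{if $j$ is odd.}\end{cases}
\]
All $q_j$ lie in $\Lambda+L_0$, and $\sum_j(-1)^jq_j=z$. Since $F$ covers $L_0$, we can choose $\gamma$ so that the sum over the odd $j$ lies in $\Lambda$. Then so does the sum over the even $j$. Apply Lemma~\ref{lem:F}(2) to each of these two $m$-tuples. We obtain lattice points $x_j\in q_j+F$ with
\[
\sum_{j=0}^{2m-1}(-1)^jx_j=z .
\]
They lie in $K$ by \eqref{eq:room}, and we select all of them. Modulo $\Gamma_0+\Z y_l$, their projections are
\[
f_1,\quad f_1+f_2,\quad\dots,\quad f_{2m-2}+f_{2m-1},\quad f_{2m-1}.
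\]

In total we have used $rb+r(b+1)(2m-1)=O(d^{0.82}\log d)$ spare vectors, which is less than $k-l$. For each unused spare vector $f$, select a lattice point in $p+\tilde f+D\subseteq K$.

\emph{Counting.}
The group generated by all selected points contains $V$ and all targets, so it contains $\Lambda_1$. Its projection contains $y_1,\dots,y_l$ and $\Gamma_0$, and hence all the other spare vectors. So this group is $\Lambda$. The number of selected points is
\[
l+(d-k-r)+2mr(b+1)+\bigl(k-l-rb-r(b+1)(2m-1)\bigr)=d .
\]
They are therefore a basis of $\Lambda$. Together with the origin they span a unimodular simplex in $K$. This proves Proposition~\ref{prop:step}. \qed

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f(d)$ be the supremum of $\nu(K)$ over all convex bodies of dimension at most $d$ that contain no unimodular simplex. By \eqref{eq:AHN} and \eqref{eq:nu}, we have $f(d)\le\omega(d)\le4d^2$ and $\omega(d)\le2f(d)$. Fix a rational $\eps\in(0,1)$. We claim that for large $d$,
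\begin{equation}\label{eq:rec}
f(d)\le\max\bigl\{(1+2\eps)d,\ 4C_\eps f(d^{0.91})\bigr\}.
\end{equation}

Let $K$ have dimension at most $d$, and let $\nu(K)$ exceed the right-hand side. Choose a maximal linearly independent sequence $v_1,v_2,\dots\in d^{-2}(K-K)$ in which each $v_i$ is a lattice vector modulo the span of its predecessors. Let $W$ be its span and put $\Pi=\sum_i[0,v_i]$. A translate of $\Pi$ lies in $K/d$. So $K\supseteq K_1+2\Pi$ for a translate $K_1$ of $(1-2/d)K$.

We show that $K_1/W$ contains a unimodular simplex. Let $d'$ be its dimension; the case $d'=0$ is trivial. If $0<d'<d^{1/3}$, then $\width(K_1/W)\ge d>4d'^2$, which suffices. If $d'\ge d^{1/3}$, choose a rational polytope $K_2\subseteq K_1/W$ that contains a translate of $(1-3/d)K/W$. By maximality, $d^{-2}(K_2-K_2)$ contains no non-zero lattice point. Since $d'^{-6}\le d^{-2}$ and $\nu(K_2)\ge(1-3/d)\nu(K)$, Proposition~\ref{prop:step} applies to $K_2$ in dimension $d'$.

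By Lemma~\ref{lem:zono}, the vertices of this simplex lift to lattice points in $K_1+\Pi$, and $\Pi$ contains a basis of the lattice of $W$. Add these basis vectors to one of the lifted vertices. The resulting points and the lifted vertices span a unimodular simplex in $K$. This proves \eqref{eq:rec}.

For large $d$ we have $4C_\eps d^{0.91}\le d$. So \eqref{eq:rec} and induction give $f(d)\le Ad$ for all $d$, with a constant $A$. Inserting this into \eqref{eq:rec} gives $f(d)\le(1+2\eps)d$ for large $d$. As $\eps$ was arbitrary, (3) follows, and with it (1) and (2).
\end{proof}

\begin{thebibliography}{DKNS}

\bibitem[AHN]{AHN} G.~Averkov, J.~Hofscheier and B.~Nill, \emph{Generalized flatness constants, spanning lattice polytopes, and the Gromov width}, arXiv:1911.03511.

\bibitem[Ban]{Ban} W.~Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. \textbf{296} (1993), 625--635.

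\bibitem[Biz]{Biz} P.~Bizeul, \emph{Optimal $MM^*$ bounds for convex bodies}, arXiv:2607.29458.

\bibitem[BLXZ]{BLXZ} H.~Blum, Y.~Liu, C.~Xu and Z.~Zhuang, \emph{The existence of the K\"ahler--Ricci soliton degeneration}, arXiv:2103.15278.

\bibitem[Buk]{Bukh} B.~Bukh, \emph{Sums of dilates}, Combin. Probab. Comput. \textbf{17} (2008), 627--639.

\bibitem[CHH]{CHH} G.~Codenotti, T.~Hall and J.~Hofscheier, \emph{Generalised flatness constants: a framework applied in dimension $2$}, arXiv:2110.02770.

\bibitem[Dem]{Dem} J.-P.~Demailly, \emph{Analytic methods in algebraic geometry}, International Press, 2012.

\bibitem[DKNS]{DKNS} J.~Doolittle, L.~Katth\"an, B.~Nill and F.~Santos, \emph{Empty simplices of large width}, arXiv:2103.14925.

\bibitem[JMi]{JowM} S.-Y.~Jow and E.~Miller, \emph{Multiplier ideals of sums via cellular resolutions}, arXiv:math/0703299.

\bibitem[JMu]{JM} M.~Jonsson and M.~Musta\c{t}\u{a}, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012), 2145--2209.

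\bibitem[Laz]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[LRR]{LRR} B.~Letwin, V.~Reis and T.~Rothvoss, \emph{Strongly log-concave measures and lattices}, arXiv:2610.29238.

\bibitem[LX]{LX} Y.~Lian and F.~Xue, \emph{A note on consequences of Mahler's inequalities}, arXiv:2610.34396.

\bibitem[MSW]{MSW} L.~Mayrhofer, J.~Schade and S.~Weltge, \emph{Lattice-free simplices with lattice width $2d-o(d)$}, arXiv:2111.08483.

\bibitem[OA1]{Fujita} OpenAI, \emph{Fujita's freeness conjecture}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[OA2]{Mahler} OpenAI, \emph{The symmetric Mahler conjecture and its equality cases}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[RR]{RR} V.~Reis and T.~Rothvoss, \emph{The subspace flatness conjecture and faster integer programming}, arXiv:2303.14605.

\bibitem[TV]{TV} T.~Tao and V.~Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

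\bibitem[WX]{WX} J.~Wang and F.~Xue, \emph{The flatness and subspace flatness conjectures}, arXiv:2612.28987.

\bibitem[XZ]{XZ} C.~Xu and Z.~Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, arXiv:2005.08303.

\end{thebibliography}

\end{document}
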